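\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{conjecture}{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\title{Distributed Fractional Colorings of Grids\\[1mm]
  obey a Square-Root Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
How many colors beyond $2q$ does a deterministic distributed algorithm need
in order to find a $(p:q)$-coloring of the $d$-dimensional grid in
$O(\log^*n)$ rounds? Bousquet, Esperet and Pirot showed that $4\cdot6^d$
additional colors suffice, while the best lower bound was~$2$. We show that
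the answer is $\min\{d,q\}^{1/2+o(1)}$, and that it is exactly $2$ if $d=2$.
The lower bound applies to all algorithms with $o(n)$ rounds. The growth is
caused entirely by the lack of an orientation: if the edges are consistently
oriented, then the answer is $2$ for all $d\ge2$ and all $q$.
\end{abstract}


\section{Introduction and main results}

Grids are a standard test case for distributed graph coloring. They are
locally bipartite, but a vertex cannot choose a side of the bipartition
without looking far away, so a quick algorithm has to spend additional
colors. For ordinary colorings their number was determined by Brandt et
al.~\cite{brandt}; Holroyd, Schramm and Wilson~\cite{hsw} proved closely
related results for finitary random colorings. Throughout the paper, $n$ is
the side length of the grid and algorithms are deterministic algorithms in
the LOCAL model (see Section~\ref{sect-prelim}).

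\begin{theorem}[\cite{brandt}]
\label{thm-brandt}
Oriented toroidal grids of any fixed dimension can be $4$-colored in
$O(\log^*n)$ rounds. No algorithm $3$-colors oriented two-dimensional
toroidal grids in $o(n)$ rounds.
\end{theorem}

Fractional colorings measure the same phenomenon on a finer scale. A
\emph{$(p:q)$-coloring} assigns to each vertex $q$ colors from a palette of
size $p$, so that adjacent vertices share no color. A bipartite graph has a
$(2q:q)$-coloring, and we refer to $p-2q$ as the number of \emph{spare}
colors. Call an algorithm \emph{fast} if it takes $O(\log^*n)$ rounds, where
the implicit constant may depend on all parameters other than $n$.

\begin{problem}
\label{prob-main}
Let $d\ge2$ and $q\ge1$ be integers. For which $c$ is there a fast algorithm
that finds a $(2q+c:q)$-coloring of the $d$-dimensional grid?
\end{problem}

We write $c(d,q)$ for the least such $c$ when the grid carries no
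orientation, and $\vec c\,(d,q)$ for the least such $c$ in oriented grids.
The study of these colorings was started by Bousquet, Esperet and
Pirot~\cite{bep}, who proved that the number of spare colors can be bounded
independently of $q$.

\begin{theorem}[\cite{bep}]
\label{thm-bep}
For all $d$ and $q$ we have $c(d,q)\le4\cdot6^d$.
\end{theorem}

Balliu, Kuhn and Olivetti~\cite{bko} later obtained the ratio
$p/q\le2+\eps$ in a constant number of rounds when the size of the palette is
not restricted. To our knowledge, Theorem~\ref{thm-bep} has remained the best
bound on $c(d,q)$ that is independent of $q$, and the only known lower bound
is $c(d,q)\ge2$, which follows from Theorem~\ref{thm-brandt}. In particular,
it was open whether any dependence on the dimension is necessary. Our main
result shows that it is, and determines the exponent.

\begin{theorem}
\label{thmain}
For every $\eps>0$ there is a constant $C_\eps$ such that for all $d\ge2$ and
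$q\ge1$ we have
\[
  \tfrac16\sqrt{\min\{d-1,2q\}}\;\le\;c(d,q)\;\le\;
  C_\eps\min\{d,q\}^{1/2+\eps}.
\]
\end{theorem}

We also find the exact value in the plane, and in oriented grids of every
dimension.

\begin{theorem}
\label{thmain-small}
For all $d\ge2$ and $q\ge1$ we have $2\le c(d,q)\le d$. In particular,
$c(2,q)=2$.
\end{theorem}

\begin{theorem}
\label{thmain-oriented}
For all $d\ge2$ and $q\ge1$ we have $\vec c\,(d,q)=2$.
\end{theorem}

All the lower bounds hold against algorithms with $o(n)$ rounds. To achieve
$p/q\le2+\alpha$, Theorem~\ref{thm-bep} uses a palette of size
$O(6^d/\alpha)$. By Theorem~\ref{thmain}, a palette of size
$\alpha^{-2-o(1)}$ suffices in every dimension, and the exponent $2$ is best
possible for large $d$. Note also that an orientation, which does not change
the number of colors needed for $d=2$, saves an unbounded number of colors as
$d$ and $q$ grow.

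Several of our tools come from earlier work. Boxes with well-separated faces
are used in~\cite{brandt,hsw}, and spending one pair of colors on each of many
partitions is the approach of~\cite{bep}. We confine exceptional vertices to
small clusters, as in Beck's shattering method~\cite{beck}, and then change
the coloring in layers around the clusters, as in precoloring
extension~\cite{albertson}. The main lower bound runs the algorithm on a graph
that only looks like a grid locally; Coiteux-Roy et al.~\cite{coiteux} did
this for $3$-colorings using the Klein bottle. It then applies an expansion
inequality to each color class and averages over the colors, a technique used
for fractional precolorings by van den Heuvel et al.~\cite{heuvel}. Finally,
Theorem~\ref{thmain-oriented}, especially for $d=2$, is close to the work of
Gao, Jackson, Krohne and Seward~\cite{gjks} on continuous homomorphisms of
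oriented grids; see Wang~\cite{wang} for higher dimensions. Our proof of it is
direct and does not use their results.

Section~\ref{sect-prelim} fixes the model and constructs systems of boxes in
general position; these already give $c(d,q)\le d$.
Section~\ref{sect-nonoriented} contains the proof of Theorem~\ref{thmain}. Its
two upper bounds rest on one statement about random functions on the discrete
cube, and its lower bound combines a theorem of Borsuk--Ulam type with vertex
isoperimetry. Oriented grids are treated in Section~\ref{sect-oriented}, and
the remaining gaps are discussed in Section~\ref{sect-open}.


\section{Notation, definitions and preliminary results}
\label{sect-prelim}

We write $[k]$ for $\{1,\dots,k\}$. The \emph{$d$-dimensional grid} is the
Cartesian product of $d$ paths with $n$ vertices, as in~\cite{bep}, or of $d$
cycles of length $n$, as in~\cite{brandt}. Our proofs apply to both versions,
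and $n$ is always assumed to be large in terms of the other parameters. In an
\emph{oriented} grid, each edge is labeled with its axis and directed towards
the larger coordinate (cyclically in the toroidal case).

In the LOCAL model~\cite{linial}, the vertices know $n$ and have distinct
identifiers bounded by a fixed power of the number of vertices. In an
algorithm with $t$ rounds, the output of a vertex is a function of the ball of
radius $t$ around it. The $4$-cycles of a grid reveal which edges are
parallel. Hence a vertex can find the relative coordinates of the vertices at
bounded distance, up to permuting and negating the axes. For such vertices we
write $\|u-v\|$ for their $\ell_\infty$-distance. The graph distance is
denoted by $\dist(u,v)$. A function on a graph is \emph{$\lambda$-Lipschitz}
if it changes by at most $\lambda$ along each edge.

In graphs of bounded degree $\Delta$, maximal independent sets and
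$(\Delta+1)$-colorings can be found by fast algorithms~\cite{gps,linial}. We
use this in the following standard form, where $K:=20^d$.

\begin{proposition}
\label{prop-centers}
For every positive integer $r$, a fast algorithm finds a set of vertices,
called \emph{centers}, such that every vertex has at least one center within
$\ell_\infty$-distance $r$ and at most $K$ centers within
$\ell_\infty$-distance $10r$. It also finds a $K$-coloring of the centers in
which distinct centers within $\ell_\infty$-distance $10r$ have distinct
colors.
\end{proposition}

Indeed, a maximal set of vertices at pairwise $\ell_\infty$-distance more than
$r$ will do. By treating the color classes one after another, the centers can
make \emph{greedy} choices: each center sees the choices of the earlier
centers within $\ell_\infty$-distance $10r$. This takes a constant number of
further rounds.

The next proposition is B\'ar\'any's way~\cite{barany} of turning vectors into
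sets of colors.

\begin{proposition}
\label{prop-gale}
For all positive integers $q$ and $s$ there is an integer $A$ with the
following property. Let $G$ be a graph and let $\varphi:V(G)\to\R^{s+1}$
satisfy $\|\varphi(v)\|_2\ge A$ for all vertices $v$ and
$\|\varphi(u)+\varphi(v)\|_2\le3$ for all edges $uv$. Then $G$ has a
$(2q+s:q)$-coloring in which the colors of $v$ depend only on $\varphi(v)$.
\end{proposition}

\begin{proof}
By Gale's lemma~\cite{gale}, there are $2q+s$ unit vectors in $\R^{s+1}$ such
that every open hemisphere contains at least $q$ of them. These vectors are
the colors. By compactness there is an $A$ such that every vector of length at
least $A$ has inner product greater than $2$ with at least $q$ colors. Give
$v$ the first $q$ such colors for $\varphi(v)$. A color shared by the ends of
an edge $uv$ would give $\|\varphi(u)+\varphi(v)\|_2>4$.
\end{proof}

All our algorithms for non-oriented grids access the grid through the
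following lemma. One should think of $h_l$ as the truncated distance to the
faces of the $l$-th system of boxes, and of $\sigma_l$ as a $2$-coloring that
is proper away from these faces.

\begin{lemma}
\label{lemma-boxes}
For all positive integers $d$, $k$ and $W$ there are a constant $D$ and a fast
algorithm that computes, on the non-oriented $d$-dimensional grid, functions
$h_1,\dots,h_k$ with values in $\{0,\dots,W\}$ and functions
$\sigma_1,\dots,\sigma_k$ with values in $\{-1,1\}$ such that:
\begin{enumerate}[1)]
\item $\sum_l|h_l(u)-h_l(v)|\le1$ for every edge $uv$;
\item for every vertex $v$, at most $d$ indices $l$ satisfy $h_l(v)<W$;
\item for every edge $uv$, at most one index $l$ satisfies
  $\sigma_l(u)=\sigma_l(v)$, and for this index $h_l(u)=0$ or $h_l(v)=0$;
\item if $h_l$ is positive on a path, then its ends are at distance at
  most~$D$.
\end{enumerate}
\end{lemma}

\begin{proof}
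Apply Proposition~\ref{prop-centers} with $r:=20Kdk^2W$. Each center $z$
greedily chooses an integer $\rho_z\in[r,2r]$ and sets
$\rho_{z,l}:=\rho_z+3Wl$ for $l\in[k]$. We require that
\begin{equation}
\label{eq-general}
  \bigl|(z_j\pm\rho_{z,l})-(z'_j\pm\rho_{z',l'})\bigr|>2W
\end{equation}
for every earlier center $z'$ with $\|z-z'\|\le10r$, every axis $j$, all $l$
and $l'$, and all choices of signs. There are at most $4Kdk^2$ conditions and
each excludes at most $5W$ values, so a choice exists. Note that
$\rho_{z,l}+W\le3r$.

Say that a vertex $v$ is \emph{$j$-close} to $(z,l)$ if $\|v-z\|\le3r$ and
$|v_j-z_j|$ is within $W$ of $\rho_{z,l}$. By~\eqref{eq-general} and the
spacing of the radii of one center, a vertex is $j$-close to at most one pair
for each $j$. Say that an edge $uv$ \emph{crosses} $(z,l)$ if $\|u-z\|$ and
$\|v-z\|$ are different and both are within $W$ of $\rho_{z,l}$. If the edge
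is parallel to the axis $j$, then both norms are attained in the coordinate
$j$, so $u$ is $j$-close to $(z,l)$. Hence an edge crosses at most one pair.

The \emph{box} $(z,l)$ consists of the vertices $v$ with
$\|v-z\|\le\rho_{z,l}$. For each $l$, these boxes cover the grid. Define
\[
  h_l(v):=\min\Bigl\{W,\;\min_z\bigl|\|v-z\|-\rho_{z,l}\bigr|\Bigr\}
  \quad\text{and}\quad \sigma_l(v):=(-1)^{\dist(v,z^*)},
\]
where $z^*$ has the least identifier among the centers $z$ whose box $(z,l)$
contains $v$.

Each $h_l$ is $1$-Lipschitz and changes only along edges that cross some
$(z,l)$, which gives~1). If $h_l(v)<W$, then $v$ is $j$-close to some $(z,l)$
for some $j\in[d]$, which gives~2). If $\sigma_l(u)=\sigma_l(v)$ for an edge
$uv$, then some box $(z,l)$ contains exactly one of its ends. The edge crosses
$(z,l)$ and $h_l$ vanishes at the inner end, which gives~3). Finally, a path
on which $h_l$ is positive cannot leave a box $(z,l)$, so~4) holds with
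$D:=6dr$.
\end{proof}

The upper bound in Theorem~\ref{thmain-small} now follows. Take $A$ from
Proposition~\ref{prop-gale} for $s=d$, apply Lemma~\ref{lemma-boxes} with
$k=d+1$ and $W=A$, and let $\varphi:=(\sigma_1h_1,\dots,\sigma_kh_k)$. Then
$\|\varphi(v)\|_2\ge A$ by~2), and $\|\varphi(u)+\varphi(v)\|_2\le1$ for each
edge $uv$ by~1) and~3). Hence $c(d,q)\le d$.


\section{Non-oriented grids}
\label{sect-nonoriented}

\subsection{Random functions on the cube}
\label{sect-cube}

In our colorings, a vertex loses a color whenever a certain Lipschitz function
is close to a threshold there. Among $k$ random functions with range about
$\sqrt k$, roughly $\sqrt k$ are close to their thresholds at a typical
vertex. There will be exceptional vertices at which many more are close. We
show that these vertices form small clusters, however the thresholds are
placed.

Let $Q_N$ be the cube graph on $\{-1,1\}^N$. Given a positive integer $T$ and
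a set $X$ of vertices of a graph, the \emph{clusters} of $X$ are the classes
of the equivalence relation on $X$ generated by being at distance at
most~$6T$.

\begin{proposition}
\label{prop-noise}
For every $\eps\in(0,1/2)$ there is a $k_0$ such that the following holds for
all $k\ge k_0$ and $N\le k^3$. Set
\[
  T:=\lceil\sqrt k\,\rceil,\qquad \lambda:=\lceil\ln k\rceil,\qquad
  b:=\lceil k^{1/2+\eps}\rceil .
\]
There are $\lambda$-Lipschitz functions $\nu_1,\dots,\nu_k:Q_N\to[-T,T]$ with
$\nu_l(-y)=-\nu_l(y)$ that have the following property. Given any reals
$o_1,\dots,o_k$, call $y\in Q_N$ \emph{crowded} if for some integer $t$ with
$|t|\le3T$, at least $b$ indices $l$ satisfy
\begin{equation}
\label{eq-fit}
  |\nu_l(y)+o_l-t|\le2\lambda .
\end{equation}
Then every cluster of the set of crowded points has diameter less than $k$.
\end{proposition}

\begin{proof}
The idea is that a large cluster would involve more than $k$ different
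indices. We collect these indices in a bounded number of stages, using the
fact that an index can rarely satisfy~\eqref{eq-fit} at many distant points.

Choose a positive integer $J$ such that $\delta:=1/(2J+8)$ is at most
$\eps/5$, and set $C:=\lceil3/\delta\rceil$ and $M:=2^{2^C}+1$. These depend
only on $\eps$, and all asymptotic notation below refers to $k\to\infty$. Let
\[
  g:=\lfloor k^\delta\rfloor\quad\text{and}\quad
  L_j:=6T(7g)^j\quad\text{for $j=0,\dots,J$.}
\]
Since $\delta J=1/2-4\delta$, we have $L_J=O(k^{1-4\delta})$, so $L_J<k/2$.

Let $\tau:\R\to[-T,T]$ be the $4T$-periodic function with $\tau(x)=x$ on
$[-T,T]$ and $\tau(x)=2T-x$ on $[T,3T]$. It is odd and has slopes $\pm1$. Let
$a_1,\dots,a_k\in\R^N$ have independent standard normal entries and define
\[
  \nu_l(y):=\tau(\langle a_l,y\rangle).
\]
With probability $1-o(1)$ all entries have absolute value at most $\lambda/2$,
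and then every $\nu_l$ is $\lambda$-Lipschitz.

A \emph{mark} is a pair $(y,t)$, where $y\in Q_N$ and $t$ is an integer with
$|t|\le3T$. A \emph{$j$-set} is a set of $g^j$ marks whose points all lie on a
closed walk of length at most $L_j$. For $j<J$, an index $l$ is
\emph{flexible} for a $(j+1)$-set $S$ if there are $M$ marks $(y,t)\in S$ with
points at pairwise distance at least $L_j$, a sign $\kappa$ and a real
$\theta$, such that for each of these marks
\begin{equation}
\label{eq-flexible}
  \langle a_l,y\rangle-\theta-\kappa t\in[-2\lambda,2\lambda]+4T\Z .
\end{equation}
We first show that with probability $1-o(1)$,
\begin{equation}
\label{eq-few}
  \text{for all $j<J$, every $(j+1)$-set has at most $7L_{j+1}$ flexible
  indices.}
\end{equation}

Among any $M$ points of $Q_N$ at pairwise distance at least $L_j$, we can
choose $y_0,\dots,y_C$ such that each $y_i$ with $i\ge1$ has squared Euclidean
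distance at least $L_j$ from the linear span of $y_0,\dots,y_{i-1}$. Indeed,
the points already chosen split $[N]$ into at most $2^C$ classes, on each of
which they are all constant. At most $M-1$ points of $Q_N$ are constant on all
classes, and each of them is at distance less than $L_j/2$ from at most one of
our $M$ points. So one of our points, $y_i$, is at distance at least $L_j/2$
from all of them. If $y_i$ has $u$ positive and $v$ negative entries in a
class, then this class contributes $4uv/(u+v)\ge2\min\{u,v\}$ to the squared
distance of $y_i$ from the space of vectors constant on all classes. The sum
of these contributions is at least $L_j$, and this space contains
$y_0,\dots,y_{i-1}$.

For such a sequence, the conditional distribution of $\langle a_l,y_i\rangle$
given the preceding inner products is normal with variance at least $L_j$. As
its density is unimodal, the density of its reduction modulo $4T$ is at most
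$L_j^{-1/2}+T^{-1}$. Subtracting~\eqref{eq-flexible} for $y_0$
from~\eqref{eq-flexible} for $y_i$ confines $\langle a_l,y_i-y_0\rangle$ to an
arc of length $8\lambda$ that depends only on the marks and $\kappa$. Hence a
given index is flexible for a given $(j+1)$-set with probability at most
\[
  2g^{j+1}\Bigl(8\lambda g^{j+1}\bigl(L_j^{-1/2}+T^{-1}\bigr)\Bigr)^C .
\]
For $j<J$ we have $g^{j+1}L_j^{-1/2}\le g^{j/2+1}k^{-1/4}\le k^{-3\delta/2}$
and $g^{j+1}/T\le k^{-4\delta}$. So this probability is at most
$2k^{1/2}k^{-\delta C}\le k^{-2}$.

Write $L$ for $L_{j+1}$. The indices are independent, so a given $(j+1)$-set
has at least $7L$ flexible indices with probability at most $k^{-7L}$.
Flexibility depends only on the integers $t$ and on the differences between
the points of the set, because a common translation is absorbed by $\theta$.
The differences are determined by the steps of the walk (a coordinate and a
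sign each) and by the times at which the points are visited. The number of
cases is therefore at most
\[
  (2N+1)^L\bigl((L+1)(6T+1)\bigr)^{g^{j+1}}\le k^{6L},
\]
and~\eqref{eq-few} follows from the union bound. Fix $a_1,\dots,a_k$ for
which~\eqref{eq-few} and the Lipschitz condition hold.

Now fix $o_1,\dots,o_k$, and say that $l$ \emph{fits} the mark $(y,t)$
if~\eqref{eq-fit} holds. Every real $x$ is congruent to $\tau(x)$ or to
$2T-\tau(x)$ modulo $4T$. So if $l$ fits $(y,t)$, then~\eqref{eq-flexible}
holds with $(\theta,\kappa)=(-o_l,1)$ or with $(\theta,\kappa)=(2T+o_l,-1)$.
Consequently, an index that fits $2M$ marks of a $(j+1)$-set with points at
pairwise distance at least $L_j$ is flexible for that set.

Suppose that a cluster $X$ has diameter at least $k$, and let
$u_j:=b\,(g/(4M))^j$. We claim that for every $j\le J$ and every $y\in X$
there is a $j$-set, with its closed walk passing through $y$, such that at
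least $u_j$ indices fit some mark of the set. For $j=0$ this says that $y$ is
crowded.

Assume the claim for some $j<J$ and let $y\in X$. We choose points
$y_1=y,y_2,\dots,y_g$ of $X$ at pairwise distance at least $2L_j$, each within
distance $3L_j$ of an earlier one. To see that this is possible, suppose that
fewer than $g$ points have been chosen. The points at distance less than
$2L_j$ from a chosen point lie within distance $3gL_j<k/2$ of $y$, so they do
not cover $X$. As $X$ is a cluster, some uncovered point of $X$ is within
distance $6T\le L_j$ of a covered one, and we choose it next.

Let $S_i$ be the $j$-set given by the claim for $y_i$, and let $S$ be the
union of $S_1,\dots,S_g$. The points of $S_i$ are within distance $L_j/2$ of
$y_i$, so points of different sets $S_i$ are at distance at least $L_j$. All
points of $S$ lie on a closed walk through $y$ of length at most
$6gL_j+gL_j=L_{j+1}$, so $S$ is a $(j+1)$-set. An index that is not flexible
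for $S$ fits marks in fewer than $2M$ of the sets $S_i$. Since $b/(gT)$ tends
to infinity, we have $7L_{j+1}\le u_j/2$. By~\eqref{eq-few}, the number of
indices that fit a mark of $S$ is at least
\[
  \frac{g\,(u_j-7L_{j+1})}{2M}\ge u_{j+1}.
\]
This proves the claim. But
$u_J=\Omega(k^{1/2+5\delta+\delta J})=\Omega(k^{1+\delta})$ exceeds the number
$k$ of indices, a contradiction.
\end{proof}

From now on, we take $k_0$ so large that $2\le\lambda\le T-3$, $6T\le k$ and
$2b\le k$ for all $k\ge k_0$. The functions $\nu_l$ do not depend on $n$, so
they can be built into an algorithm.

\subsection{Upper bounds}
\label{sect-upper}

Both upper bounds repair the coloring on the clusters in the same way. Given a
sign $s(X)$ for each cluster $X$ of a set of vertices, define the \emph{ramp}
\[
  \psi(v):=\sum_X s(X)\max\{0,\,3T-\dist(v,X)\}.
\]
Distinct clusters are at distance more than $6T$, so at most one cluster
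contributes to the values at the two ends of any edge. Hence $\psi$ is an
integer-valued $1$-Lipschitz function with $|\psi|\le3T$, and it equals
$3Ts(X)$ on $X$.

We start with the bound that does not involve the dimension.

\begin{lemma}
\label{lemma-q}
Let $\eps\in(0,1/2)$ and $k:=\max\{2q,k_0\}$. Then
$c(d,q)\le2\lceil k^{1/2+\eps}\rceil$ for every $d$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop-noise} with $N=k$ and $o_1=\dots=o_k=0$. The set
of crowded points is invariant under $y\mapsto-y$. No cluster contains two
antipodal points, as these are at distance $k$. So we can choose signs with
$s(-X)=-s(X)$, and the resulting ramp $\psi$ on $Q_k$ is odd. For
$e\in[q+b]\subseteq[k]$, the function $f_e:=\nu_e+\psi$ is odd and
$(\lambda+1)$-Lipschitz.

At each point $y$, fewer than $b$ indices $e$ satisfy $|f_e(y)|\le\lambda+1$.
Indeed, if $y$ is crowded, then $|f_e(y)|\ge2T$ for all $e$. Otherwise, the
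statement follows by taking $t=-\psi(y)$ in the definition of a crowded point.

Apply Lemma~\ref{lemma-boxes} with this $k$ and $W=1$, and let
$y(v):=(\sigma_1(v),\dots,\sigma_k(v))$. We use the palette
$[q+b]\times\{-1,1\}$. Whenever $|f_e(y(v))|>\lambda+1$, the vertex $v$
receives the color $(e,\operatorname{sign}f_e(y(v)))$. Every vertex receives
at least $q$ colors, and keeps the first $q$. For an edge $uv$, the points
$y(u)$ and $-y(v)$ are equal or adjacent by property~3). Hence
$|f_e(y(u))+f_e(y(v))|\le\lambda+1$, and $u$ and $v$ share no color.
\end{proof}

When $q$ is much larger than $d$, we cannot afford one random function for
each pair of colors. Instead, the pairs of colors will correspond to level
sets of about $d$ slowly varying functions, and we perturb only these
functions.

\begin{lemma}
\label{lemma-d}
Let $\eps\in(0,1/2)$ and $k:=\max\{d+1,k_0\}$. Then
$c(d,q)\le4\lceil k^{1/2+\eps}\rceil$ for every $q$.
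\end{lemma}

\begin{proof}
Take $\nu_1,\dots,\nu_k$ from Proposition~\ref{prop-noise} with $N=2k^2$, and
set $m:=q+2b$. We apply Lemma~\ref{lemma-boxes} twice, each time with this
$k$.

The first application, with $W=2k$, gives a constant $D$ and functions
$h_1,\dots,h_k$. Encode them by the point $y(v)\in Q_N$ whose coordinate
$(l,i)\in[k]\times[2k]$ equals $1$ if and only if $h_l(v)\ge i$. Then
\begin{equation}
\label{eq-code}
  \dist(y(u),y(v))=\sum_l|h_l(u)-h_l(v)|\le\dist(u,v).
\end{equation}
Set $\Lambda:=D+6T$. The second application, with $W=10T(m+1)\Lambda$, gives
functions that we denote by $H_1,\dots,H_k$ and $\sigma_1,\dots,\sigma_k$.
Define
\[
  g_l(v):=H_l(v)/\Lambda+\nu_l(y(v)),
\]
and let $o_l(v)\in[-5T,5T)$ be the residue of $H_l(v)/\Lambda$ modulo $10T$.
Call a vertex $v$ \emph{bad} if for some integer $t$ with $|t|\le3T$, at least
$b$ of the numbers $g_l(v)-t$ are within $\lambda+1$ of a multiple of $10T$.

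We claim that every cluster of bad vertices has diameter at most $D$. Let
$v_0,v_1,\dots$ be bad vertices with consecutive distances at most $6T$. We
show by induction that $\dist(v_0,v_i)\le D$. If this holds up to $i-1$, then
$v_0,\dots,v_i$ are all within distance $\Lambda$ of $v_0$, so at these
vertices each $H_l/\Lambda$ differs from its value at $v_0$ by at most $1$.
Let $v$ be one of them, and let $t$ and $l$ be as in the definition of a bad
vertex. The number $\nu_l(y(v))+o_l(v_0)-t$ is within $\lambda+2<T$ of a
multiple of $10T$ and has absolute value at most $9T$. Hence its absolute
value is at most $\lambda+2\le2\lambda$. This shows that $y(v_0),\dots,y(v_i)$
are crowded with respect to $o_1(v_0),\dots,o_k(v_0)$. By~\eqref{eq-code} they
lie in one cluster of $Q_N$, so they are at distance less than $k$ from
$y(v_0)$. Since $k>d$, property~2) gives an index $l$ with $h_l(v_0)=2k$.
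By~\eqref{eq-code}, $h_l$ exceeds $k\ge6T$ at each of $v_0,\dots,v_i$. So
$h_l$ is positive on shortest paths between consecutive vertices, and
property~4) gives $\dist(v_0,v_i)\le D$, as claimed.

For a cluster $X$ of bad vertices, let $v_X$ be its vertex with the least
identifier. Set $s_l(X):=1$ if $o_l(v_X)\ge0$, and $s_l(X):=-1$ otherwise. Let
$\psi_l$ be the ramp with the signs $s_l$, and let $f_l:=g_l+\psi_l$. By the
claim, these functions can be computed in a constant number of further rounds.
They are $(\lambda+2)$-Lipschitz and satisfy $|f_l-H_l/\Lambda|\le4T$.

At every vertex $v$, at most $2b$ of the numbers $f_l(v)$ are within
$\lambda+1$ of a multiple of $10T$. If $v$ is not bad, this holds because the
values $\psi_l(v)$ agree up to sign. If $v$ lies in a cluster $X$, then
$s_l(X)f_l(v)$ is congruent modulo $10T$ to a number in $[2T-1,9T+1]$, so
there is no such index at all.

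We use the palette $[m]\times\{-1,1\}$. Say that $e\in[m]$ is \emph{blocked}
at $v$ if $|f_l(v)-10Te|\le\lambda+1$ for some $l$. Each index $l$ blocks at
most one $e$, so at least $m-2b=q$ values of $e$ are not blocked at $v$. For
each of them, let $l$ be the least index with $f_l(v)>10Te$, and give $v$ the
color $(e,\sigma_l(v))$. Such an index exists, since by property~2) some
$H_l(v)/\Lambda$ equals $10T(m+1)$. Note also that $f_l(v)>10Te$ implies
$H_l(v)>0$.

Let $uv$ be an edge, and suppose that $e$ is blocked at neither end. By the
Lipschitz bound, $f_l(u)$ and $f_l(v)$ lie on the same side of $10Te$ for
every $l$. So $u$ and $v$ select the same index $l$. As $H_l$ is positive at
both, property~3) gives $\sigma_l(u)\ne\sigma_l(v)$. Hence $u$ and $v$ share
no color, and we obtain a $(2q+4b:q)$-coloring.
\end{proof}

Lemmas~\ref{lemma-q} and~\ref{lemma-d} together prove the upper bound in
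Theorem~\ref{thmain}.

\subsection{Lower bound}
\label{sect-lower}

We begin with a consequence of Harper's vertex-isoperimetric
theorem~\cite{harper}. The inequality~\eqref{eq-harper} below is known
(see~\cite{cek}); we include its short proof.

\begin{proposition}
\label{prop-exp}
Let $Y$ be a random point of $Q_k$ with independent, not necessarily uniform,
coordinates. Suppose that $F:Q_k\to\{-1,0,1\}$ is $1$-Lipschitz and that
$F(Y)$ has expectation zero. Then $\Prob(F(Y)=0)\ge1/(6\sqrt k)$.
\end{proposition}

\begin{proof}
Let a set $A\subseteq Q_k$ have density $a$, and let $\beta$ be the density of
the set of points outside $A$ with a neighbor in $A$. We show by induction on
$k$ that
\begin{equation}
\label{eq-harper}
  \beta\ge\sqrt{2/k}\;a(1-a).
\end{equation}
The case $k=1$ is clear. For $k>1$, write $\phi:=a(1-a)\le1/4$ and let
$\Delta\ge0$ be the difference between the densities of $A$ in two opposite
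facets. Then $\beta\ge\Delta/2$, and induction in the two facets gives
$\beta\ge\sqrt{2/(k-1)}\,(\phi-\Delta^2/4)$. If $\Delta^2\ge2\phi/k$, the
first bound yields~\eqref{eq-harper}, since $\sqrt\phi\ge2\phi$. Otherwise the
second one does, since $1-1/(2k)\ge\sqrt{1-1/k}$.

Now let $A:=F^{-1}(1)$ and $z:=\Prob(F(Y)=0)$, so that
$\Prob(Y\in A)=(1-z)/2$. Let $Y'$ be an independent copy of $Y$, and let $Q$
be the smallest subcube containing $Y$ and $Y'$. Given $Q$, both points are
uniformly distributed on $Q$. If $A$ has density $a$ in $Q$, then
\[
  \Prob(Y\in A,\,Y'\notin A\mid Q)\le\min\{a,1-a\}\le2a(1-a).
\]
Since $F$ vanishes on the neighbors of $A$ outside $A$,
inequality~\eqref{eq-harper} applied in $Q$ gives
$\Prob(F(Y)=0\mid Q)\ge\sqrt{2/k}\,a(1-a)$. Averaging over $Q$, we get
\[
  z\ge\frac1{\sqrt{2k}}\cdot\frac{1-z}2\cdot\frac{1+z}2 .
\]
If $z<1/(6\sqrt k)$, then the right-hand side exceeds
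$35/(144\sqrt{2k})>1/(6\sqrt k)$, a contradiction.
\end{proof}

Next, we describe the graphs on which we will run the algorithm. They come
from real Bott manifolds, which are higher-dimensional analogues of the Klein
bottle (see~\cite{km}). Let $L$ be a positive even integer, and set $L_j:=L$
for $j<k$ and $L_k:=L+1$. Let $\gamma_j$ be the isometry of $\R^k$ that adds
$L_j$ to the $j$-th coordinate and, if $j<k$, negates the $(j+1)$-th
coordinate. Let $\Gamma$ be the group generated by $\gamma_1,\dots,\gamma_k$.

We have $\gamma_j\gamma_{j+1}\gamma_j^{-1}=\gamma_{j+1}^{-1}$, and all other
pairs of generators commute. So every element of $\Gamma$ has the form
$\gamma_1^{n_1}\cdots\gamma_k^{n_k}$. If $n_j$ is the first non-zero exponent,
then this element shifts the $j$-th coordinate by $n_jL_j$. Hence every
non-trivial element moves every point by at least $L$, and $\prod_j[0,L_j)$ is
a fundamental domain. Set $\chi(\gamma):=1$ if $\gamma$ preserves the parity
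of the coordinate sum on $\Z^k$, and $\chi(\gamma):=-1$ otherwise. Thus
$\chi(\gamma_j)=-1$ exactly for $j=k$.

\begin{lemma}
\label{lemma-zero}
Every continuous map $w:\R^k\to\R^k$ that satisfies
$w(\gamma x)=\chi(\gamma)w(x)$ for all $\gamma\in\Gamma$ and $x\in\R^k$ has a
zero.
\end{lemma}

\begin{proof}
Such maps are the sections of a vector bundle of rank $k$ over the closed
$k$-manifold $\R^k/\Gamma$. By intersection theory modulo two
(see~\cite[Chapter~2]{gp}), it is enough to find one smooth section with a
single zero, at which its derivative is invertible. Define
\[
  w_i(x):=\cos\frac{\pi x_i}{L_i}\prod_{j=i+1}^k\sin\frac{\pi x_j}{L_j}
  \qquad\text{for $i\in[k]$.}
\]
The cosine changes sign only under $\gamma_i$, and the $j$-th sine only under
$\gamma_{j-1}$ and $\gamma_j$. So $w_i$ changes sign only under $\gamma_k$, as
required. Considering $w_k,w_{k-1},\dots,w_1$ in turn, we see that $w(x)=0$ if
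and only if all $k$ cosines vanish. This happens at exactly one point of the
fundamental domain, and there the derivative is an invertible diagonal matrix.
\end{proof}

We can now prove the lower bound in Theorem~\ref{thmain}.

\begin{theorem}
\label{thm-lower}
Let $d\ge2$, $q\ge1$ and $c\ge0$ be integers, and let $n$ be sufficiently
large. If an algorithm finds a $(2q+c:q)$-coloring of the non-oriented
$d$-dimensional grid in at most $n/5$ rounds, then
$c\ge\frac16\sqrt{\min\{d-1,2q\}}$.
\end{theorem}

\begin{proof}
Let $k:=\min\{d-1,2q\}$, and choose an even $L$ with $n/2<L<n$. Let $G$ be the
Cartesian product of the graph $\Z^k/\Gamma$ and $d-k\ge1$ cycles of length
$L$. This graph has at most $n^d$ vertices, so we can give it distinct
admissible identifiers. Each ball of radius $n/5+1$ in $G$ is isomorphic to a
ball in the grid. Hence, when the algorithm is run on $G$, the ends of each
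edge behave as the ends of some edge of the grid under some assignment of
identifiers. So the output is a $(2q+c:q)$-coloring of $G$. Restrict it to the
product of $\Z^k/\Gamma$ and one edge, and lift it to a $\Gamma$-invariant
coloring of $\Z^k\times\{0,1\}$.

For $v\in\Z^k$, one of the vertices $(v,0)$ and $(v,1)$ has an even coordinate
sum and the other has an odd one. For a color $e$, set $F_e(v):=1$ if the even
vertex has color $e$, set $F_e(v):=-1$ if the odd one has it, and set
$F_e(v):=0$ otherwise. These functions have three properties:
\begin{itemize}
\item for each $v$, exactly $c$ colors $e$ satisfy $F_e(v)=0$;
\item $F_e(\gamma v)=\chi(\gamma)F_e(v)$ for all $\gamma\in\Gamma$;
\item $F_e$ is $1$-Lipschitz, because for an edge $vv'$ of $\Z^k$ the even
  vertex above $v$ is adjacent to the odd vertex above $v'$.
\end{itemize}

For $x\in\R^k$, let $Y_x$ be the random lattice point obtained by rounding the
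coordinates of $x$ up or down independently, so that the expectation of $Y_x$
is $x$. For the first $k$ colors $e$, let $w_e(x)$ be the expectation of
$F_e(Y_x)$. The map $w=(w_1,\dots,w_k)$ satisfies the assumptions of
Lemma~\ref{lemma-zero}, so it vanishes at some point $x$. The point $Y_x$ has
independent coordinates and lies in one unit cube. By
Proposition~\ref{prop-exp},
\[
  c\ge\sum_{e=1}^k\Prob\bigl(F_e(Y_x)=0\bigr)\ge\frac{k}{6\sqrt k}
  =\frac{\sqrt k}{6}\,.\qedhere
\]
\end{proof}

Note that $\Gamma$ preserves each axis. So Theorem~\ref{thm-lower} remains
true if the edges are labeled with their axes and only their directions are
missing.


\section{Oriented grids}
\label{sect-oriented}

\subsection{Upper bound}

In an oriented grid, nearby vertices $u$ and $v$ have a well-defined height
difference $\eta(u,v):=\sum_j(v_j-u_j)$, which increases by one when $v$ moves
along a directed edge. Each center will measure heights modulo a fixed number,
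and each vertex will average the measurements of the centers around it. The
average grows by almost exactly one along each edge, except where a
measurement wraps around. We keep the places where this happens small and far
apart, so that one more coordinate can take care of all of them.

\begin{theorem}
\label{thm-oriented}
For all $d$ and $q$, a fast algorithm finds a $(2q+2:q)$-coloring of the
oriented $d$-dimensional grid.
\end{theorem}

\begin{proof}
Take $A$ from Proposition~\ref{prop-gale} for $s=2$. Set $W:=2A$, $P:=5WK$ and
$r:=7WKP$, and apply Proposition~\ref{prop-centers}. Each center $z$ greedily
chooses a residue $a_z$ modulo $P$ such that $\eta(z,z')-a_z+a_{z'}$ is more
than $2W$ away from every multiple of $P$, for every earlier center $z'$ with
$\|z-z'\|\le10r$. Each such center excludes $4W+1$ residues, so a choice
exists.

For $\|v-z\|\le4r$, let $t_z(v)\in\{0,\dots,P-1\}$ be the residue of
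$\eta(z,v)-a_z$, and define
\begin{align*}
  \mu_z(v)&:=\max\bigl\{0,\;2r-\|v-z\|\bigr\},\\
  \beta_z(v)&:=\max\Bigl\{0,\;\min\bigl\{W-\min\{t_z(v),P-t_z(v)\},\;
    3r-\|v-z\|\bigr\}\Bigr\}.
\end{align*}
Extend $\mu_z$ and $\beta_z$ by zero. Both functions are $1$-Lipschitz. Since
$t_z-t_{z'}$ is congruent to $\eta(z,z')-a_z+a_{z'}$, the supports of
$\beta_z$ and $\beta_{z'}$ are disjoint and non-adjacent for $z\ne z'$. Hence
$\beta:=\sum_z\beta_z$ is $1$-Lipschitz and at most $W$. Let
$\omega_z:=\mu_z/\sum_{z'}\mu_{z'}$, where the denominator is at least $r$.
Define
\[
  H(v):=\sum_z\omega_z(v)t_z(v)\quad\text{and}\quad
  \varphi(v):=\Bigl(\bigl(W-\beta(v)\bigr)e^{i\pi H(v)},\;
  \sum_z(-1)^{\eta(z,v)}\beta_z(v)\Bigr)\in\mathbb{C}\times\R .
\]
The absolute values of the two components add up to $W$, so
$\|\varphi(v)\|_2\ge A$.

Consider an edge directed from $u$ to $v$. The second component of
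$\varphi(u)+\varphi(v)$ has absolute value at most $1$. We show that the first
one has absolute value at most $2$. Let $Z$ be the set of centers $z$ with
$\mu_z(u)+\mu_z(v)>0$; it has at most $K$ elements. If $t_z(v)=0$ for some
$z\in Z$, then $\beta(u)$ and $\beta(v)$ are at least $W-1$, and we are done.
Otherwise $t_z(v)=t_z(u)+1$ for all $z\in Z$, and so
\[
  |H(v)-H(u)-1|\le P\sum_{z\in Z}|\omega_z(v)-\omega_z(u)|\le\frac{2KP}{r}\,.
\]
In this case the first component has absolute value at most
$1+2\pi WKP/r\le2$. Therefore $\|\varphi(u)+\varphi(v)\|_2\le3$, and
Proposition~\ref{prop-gale} gives the coloring.
\end{proof}

\subsection{Lower bound}

It remains to note that one spare color is not enough; this is a direct
consequence of Theorem~\ref{thm-brandt}. Suppose that an algorithm finds a
$(2q+1:q)$-coloring of the oriented $d$-dimensional grid in $o(n)$ rounds,
where $d\ge2$. We may assume that the grid is toroidal, since a small ball in
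a torus also occurs in the middle of a product of paths. Each vertex of a
two-dimensional torus can simulate the $n^{d-2}$ vertices above it, so we may
also assume that $d=2$.

Now replace each set $S\subseteq[2q+1]$ of colors by $\min\{3,\min S\}$. This
is a proper $3$-coloring, because any two $q$-element subsets of
$\{3,\dots,2q+1\}$ intersect, and we have a contradiction with
Theorem~\ref{thm-brandt}. Hence $c(d,q)\ge\vec c\,(d,q)\ge2$, which completes
the proofs of Theorems~\ref{thmain-small} and~\ref{thmain-oriented}.


\section{Open problems}
\label{sect-open}

Theorem~\ref{thmain} determines the exponent of $c(d,q)$, but not its order of
magnitude. The whole loss comes from Proposition~\ref{prop-noise}, where we
count indices in a bounded number of stages. We expect the lower bound to be
the truth.

\begin{conjecture}
There is a constant $C$ such that $c(d,q)\le C\sqrt{\min\{d,q\}}$ for all
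$d\ge2$ and $q\ge1$.
\end{conjecture}

Little is known about exact values. By Theorem~\ref{thmain-small}, the
orientation makes no difference for $d=2$. By Theorem~\ref{thm-lower}, it does
make a difference for $d\ge146$ and $q\ge73$. The first undecided case is
$d=3$, where $c(3,q)\in\{2,3\}$.

\begin{problem}
What is the least $d$ such that $c(d,q)>2$ for some $q$?
\end{problem}

Finally, we have made no attempt to optimize the constants hidden in
$O(\log^*n)$. Our centers are at a distance exponential in $d$ from each
other, and it would be interesting to know whether the same numbers of colors
can be achieved in $\operatorname{poly}(d,q)\cdot\log^*n$ rounds.


\begin{thebibliography}{99}

\bibitem{albertson}
M.~O. Albertson, You can't paint yourself into a corner,
\emph{J. Combin. Theory Ser.~B} 73 (1998), 189--194.

\bibitem{bko}
A.~Balliu, F.~Kuhn and D.~Olivetti, Improved distributed fractional coloring
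algorithms, \emph{Proc. OPODIS 2021}, 18:1--18:23; arXiv:2112.04405.

\bibitem{barany}
I.~B\'ar\'any, A short proof of Kneser's conjecture,
\emph{J. Combin. Theory Ser.~A} 25 (1978), 325--326.

\bibitem{beck}
J.~Beck, An algorithmic approach to the Lov\'asz local lemma.~I,
\emph{Random Structures Algorithms} 2 (1991), 343--365.

\bibitem{bep}
N.~Bousquet, L.~Esperet and F.~Pirot, Distributed algorithms for fractional
coloring, \emph{Proc. SIROCCO 2021}; arXiv:2012.01752.

\bibitem{brandt}
S.~Brandt, J.~Hirvonen, J.~H. Korhonen, T.~Lempi\"ainen, P.~R.~J.
\"Osterg{\aa}rd, C.~Purcell, J.~Rybicki, J.~Suomela and P.~Uzna\'nski, LCL
problems on grids, \emph{Proc. PODC 2017}; arXiv:1702.05456.

\bibitem{cek}
D.~Christofides, D.~Ellis and P.~Keevash, An approximate isoperimetric
inequality for $r$-sets, \emph{Electron. J. Combin.} 20(4) (2013), P15.

\bibitem{coiteux}
X.~Coiteux-Roy et al., No distributed quantum advantage for approximate graph
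coloring, \emph{Proc. STOC 2024}.

\bibitem{gale}
D.~Gale, Neighboring vertices on a convex polyhedron, in \emph{Linear
Inequalities and Related Systems}, Ann. of Math. Stud. 38, Princeton
University Press, 1956, 255--263.

\bibitem{gjks}
S.~Gao, S.~Jackson, E.~Krohne and B.~Seward, Continuous combinatorics of
abelian group actions, arXiv:1803.03872.

\bibitem{gps}
A.~V. Goldberg, S.~A. Plotkin and G.~E. Shannon, Parallel symmetry-breaking in
sparse graphs, \emph{SIAM J. Discrete Math.} 1 (1988), 434--446.

\bibitem{gp}
V.~Guillemin and A.~Pollack, \emph{Differential Topology}, Prentice-Hall,
1974.

\bibitem{harper}
L.~H. Harper, Optimal numberings and isoperimetric problems on graphs,
\emph{J. Combin. Theory} 1 (1966), 385--393.

\bibitem{heuvel}
J.~van den Heuvel, D.~Kr\'al', M.~Kupec, J.-S. Sereni and J.~Volec, Extensions
of fractional precolorings show discontinuous behavior,
\emph{J. Graph Theory} 77 (2014), 299--329.

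\bibitem{hsw}
A.~E. Holroyd, O.~Schramm and D.~B. Wilson, Finitary coloring,
\emph{Ann. Probab.} 45 (2017), 2867--2898.

\bibitem{km}
Y.~Kamishima and M.~Masuda, Cohomological rigidity of real Bott manifolds,
\emph{Algebr. Geom. Topol.} 9 (2009), 2479--2502.

\bibitem{linial}
N.~Linial, Locality in distributed graph algorithms,
\emph{SIAM J. Comput.} 21 (1992), 193--201.

\bibitem{wang}
R.~Wang, Continuous graph homomorphisms of higher dimensional abelian group
actions, arXiv:2609.39824.

\end{thebibliography}

\end{document}
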